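\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the localized characterization of singularities in the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
W.~Tan proved lower bounds for the local $L^{p,\infty}$ norms, $3\le p\le\infty$, of a suitable weak solution of the Navier-Stokes equations near a singular point. He deduced them from $\varepsilon$-regularity criteria whose threshold does not depend on the exponents. We prove both results in full from one differential inequality for a weighted integral $W(r)$ of $|u|^3$, regarded as a function of the radius. At a singular point this inequality gives $W(r)\gtrsim r^{-2}$, and under the smallness hypothesis it gives $W(r)\lesssim r^{-1}$. The proof starts from the local energy inequality and uses no earlier regularity criterion, no induction on scales and no compactness.

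\section{Introduction}

This note concerns the behaviour, close to a possible singular point, of the velocity $u$ and the pressure $P$ solving
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0
\end{equation}
in three space dimensions.

Leray \cite{Leray} showed that a solution which first loses regularity at time $T$ obeys
\[
\|u(t)\|_{L^p(\mathbb R^3)}\ge c_p\,(T-t)^{-\frac{p-3}{2p}},\qquad 3<p\le\infty .
\]
Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that the $L^3$ norm cannot stay bounded either. Interior regularity under smallness in weak Lebesgue spaces was obtained by Takahashi \cite{Takahashi} and by Kim and Kozono \cite{KK}. Under a Type I bound, concentration in balls shrinking to the singular point was proved by Barker and Prange \cite{BP} and by Kang, Miura and Tsai \cite{KMT}. The survey \cite{BPs} describes further results of this kind.

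The local theory behind such statements goes back to Scheffer \cite{Scheffer} and to Caffarelli, Kohn and Nirenberg \cite{CKN}. Its basic tool is the one-scale criterion: if the scaled integral of $|u|^3+|P|^{3/2}$ over one cylinder is small, then $u$ is bounded in a smaller cylinder. This has been proved by induction on scales \cite{CKN}, by compactness \cite{Lin} and by De Giorgi's method \cite{Vasseur}; a variant follows from weak-strong uniqueness \cite{ABP}. Gustafson, Kang and Tsai \cite{GKT} deduced from it that smallness of a scaled mixed norm of $u$ at all small scales implies regularity. Consequences in Lorentz spaces are drawn in \cite{GKT,WZ,WWY}.

Tan \cite{Tan} obtained local concentration rates in $L^{p,\infty}$ for the whole range $3\le p\le\infty$, with one absolute constant and no Type I assumption. Our purpose is to give a short and self-contained proof of his results.

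\subsection{Main result}

The following two statements are Theorems 1.1 and 1.2 of \cite{Tan}. We write $u_{x_0,r}(t)$ for the mean of $u(\cdot,t)$ over $B_r(x_0)$. The remaining notation is collected at the end of this section.

\begin{theorem}\label{thm1}
There is an absolute constant $\delta>0$ with the following property. Let $2\le p\le\infty$ and $\frac1p+\frac1q=\frac12$, and let $(u,P)$ be a suitable weak solution in $Q_1(z_0)$, where $z_0=(x_0,t_0)$. If
\begin{equation}\label{H1}
\Big\|\sup_{0<\eta\le1}\eta^{-\frac1p}\|u(t)-u_{x_0,\eta}(t)\|_{L^p(B_\eta(x_0))}\Big\|_{L^{q,\infty}(t_0-1,t_0)}\le\delta
\end{equation}
or
\begin{equation}\label{H2}
\Big\|\sup_{0<\eta\le1}\eta^{-\frac1p}\|u(t)\|_{L^p(B_\eta(x_0))}\Big\|_{L^{q,\infty}(t_0-1,t_0)}\le\delta,
\end{equation}
then $z_0$ is regular.
\end{theorem}

\begin{remark}\label{rem:scale}
The equations and both hypotheses respect translations and the scaling
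\begin{equation}\label{scale}
(u,P)\mapsto\big(\lambda u(\lambda x,\lambda^2t),\ \lambda^2P(\lambda x,\lambda^2t)\big).
\end{equation}
So it is enough to have \eqref{H1} or \eqref{H2} with $\eta\le\lambda$ and the time interval $(t_0-\lambda^2,t_0)$, for some $\lambda\in(0,1]$.
\end{remark}

\begin{theorem}\label{thm2}
There is an absolute constant $\delta^*>0$ with the following property. Let $(u,P)$ be a suitable weak solution in $Q_1(z_0)$ for which $z_0$ is singular, and let $0<r<1$. Then
\begin{equation}\label{C1}
\limsup_{t\to t_0^-}\|u(t)-u_{x_0,r}(t)\|_{L^{3,\infty}(B_r(x_0))}>\delta^*.
\end{equation}
Moreover, if $3<p\le\infty$, $2\le\nu\le\frac23p$ and $\frac1\mu+\frac1\nu=\frac12$, then
\begin{equation}\label{C2}
\limsup_{t\to t_0^-}\,(t_0-t)^{\frac1\mu}\,r^{\frac2\nu-\frac3p}\,\|u(t)\|_{L^{p,\infty}(B_r(x_0))}>\delta^*.
\end{equation}
\end{theorem}

The proof in \cite{Tan} treats the ranges $p<3$, $3\le p\le6$ and $p>6$ separately. In each range it bounds four scaled quantities by an iteration, then shows that one of them becomes small, and finally applies a pressure-free regularity theorem of Wolf. The shortest route that we know through the earlier literature is to reduce Theorem \ref{thm1} to \cite[Theorem 1.1(i)]{GKT} by the embedding \eqref{weak} below, keeping track of the constants; such reductions appear in \cite{GKT,WWY}. That route has two stages. A decay iteration for the velocity and the pressure produces smallness at one scale. The one-scale criterion, whose proof is a second and longer iteration, then gives boundedness.

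We replace both stages by one inequality. Take $z_0=0$. Up to an additive constant, let $W(r)$ be the integral of $|u|^3\max\{r,|x|,\sqrt{-t}\}^{-4}$ over a fixed cylinder. We show that
\[
-W'(r)\le C\,r^{-2}\,\|u\|_{L^mL^p(Q_r)}\,W(r),\qquad 2\le p\le\infty,\quad \tfrac2m+\tfrac3p=2 .
\]
The case $p=2$ yields $-W'\le CW^{3/2}$ for every solution, and this forces $W(r)\gtrsim r^{-2}$ at a singular point. Under \eqref{H1} or \eqref{H2} the same inequality yields $-W'\le W/r$ for small $r$, so that $W(r)\lesssim r^{-1}$.

The ingredients have known sources. Testing the local energy inequality with a backward heat kernel is due to Scheffer \cite{Scheffer} and is central in \cite{CKN}; $W$ is a form of the weighted integrals and sums over scales that occur in their inductions. Lemma \ref{lem:P} is a power-weight estimate for singular integrals in the spirit of Stein \cite{Stein}, combined with the usual subtraction of a constant from the far part of the pressure. Inequality \eqref{cubic} is essentially \cite[Lemma 3.2]{GKT}. The comparison of means in Lemma \ref{lem:H} is Campanato's argument \cite{Campanato}. Lemma \ref{lem:low} imitates Leray's derivation of blow-up rates, with the radius in place of time. Our contribution is to close these estimates into a differential inequality in $r$ that gives both bounds, a step we have not seen elsewhere.

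We end this section with definitions and notation. For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t)$, and let $B_r=B_r(0)$ and $Q_r=Q_r(0)$. We abbreviate $L^m(t-r^2,t;L^p(B_r(x)))$ to $L^mL^p(Q_r(z))$.

\begin{definition}
A pair $(u,P)$ is a \emph{suitable weak solution} in $Q_R(z_0)$ if the following hold.
\begin{enumerate}
\item For each $\rho<R$ we have $u\in L^\infty L^2(Q_\rho(z_0))$, $\nabla u\in L^2(Q_\rho(z_0))$ and $P\in L^{3/2}(Q_\rho(z_0))$.
\item The equations \eqref{NS} hold in the sense of distributions.
\item For every nonnegative $\phi\in C_0^\infty(Q_R(z_0))$ and almost every $t'$,
\begin{equation}\label{LEI}
\int(|u|^2\phi)(y,t')\,dy+2\iint_{s<t'}|\nabla u|^2\phi
\le\iint_{s<t'}\Big(|u|^2(\partial_s\phi+\Delta\phi)+(|u|^2+2P)\,u\cdot\nabla\phi\Big).
\end{equation}
\end{enumerate}
The point $z_0$ is \emph{regular} if $u\in L^\infty(Q_\rho(z_0))$ for some $\rho>0$, and \emph{singular} otherwise.
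\end{definition}

Sobolev's inequality gives $u\in L^3(Q_\rho(z_0))$ for $\rho<R$. Taking the divergence of \eqref{NS} gives $-\Delta P=\partial_i\partial_j(u_iu_j)$ at almost every time.

We put $\|g\|_{L^{b,\infty}(S)}=\sup_{\sigma>0}\sigma\,|\{x\in S:|g(x)|>\sigma\}|^{1/b}$ for $b<\infty$, and $L^{\infty,\infty}=L^\infty$. On a set $S$ of finite measure one has Kolmogorov's inequality
\begin{equation}\label{weak}
\|g\|_{L^a(S)}\le3\,|S|^{\frac1a-\frac1b}\|g\|_{L^{b,\infty}(S)},\qquad 1\le a\le\tfrac23b\le\infty .
\end{equation}
This is clear for $b=\infty$. For $b<\infty$ and $N=\|g\|_{L^{b,\infty}(S)}$ it follows from
\[
\int_S|g|^a\le\int_0^\infty a\sigma^{a-1}\min\{|S|,N^b\sigma^{-b}\}\,d\sigma=\frac b{b-a}\,|S|^{1-\frac ab}N^a .
\]

The letters $C,C_1,C_2$ denote positive absolute constants. In particular, they never depend on $p$. Besides the inequalities of H\"older, Young and Sobolev, we use only Lebesgue's differentiation theorem, interior estimates for harmonic functions, and the Calder\'on-Zygmund theorem that $T_{ij}=(-\Delta)^{-1}\partial_i\partial_j$ is bounded on $L^{3/2}(\mathbb R^3)$. Away from the origin, the kernel of $T_{ij}$ is $\partial_i\partial_j(4\pi|y|)^{-1}$.

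\section{The proofs of the main results}

We begin with an estimate at a fixed time, which removes the pressure from the problem.

\begin{lemma}\label{lem:P}
Let $u\in L^3(B_2)$ and $P\in L^{3/2}(B_2)$ satisfy $-\Delta P=\partial_i\partial_j(u_iu_j)$ in $B_2$. Let $0<a\le1$ and $w(y)=\max\{a,|y|\}^{-4}$. Then there is $c\in\mathbb R$ such that
\[
\int_{B_1}|P-c|^{\frac32}\,w\le C\int_{B_2}\big(|u|^3w+|P|^{\frac32}\big).
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero. Put $\rho_k=2^ka$, $A_0=B_a$ and $A_k=B_{\rho_k}\setminus B_{\rho_{k-1}}$ for $k\ge1$, so that $\rho_k^{-4}\le w\le16\rho_k^{-4}$ on $A_k$. The function $\pi=T_{ij}(u_iu_j)$ is the finite sum of the functions $\pi_k=T_{ij}(u_iu_j\mathbf 1_{A_k})$. With $b_k=\|u\|_{L^3(A_k)}^2$ we have $\|\pi_k\|_{L^{3/2}}\le Cb_k$. For $k\ge1$, the formula for the kernel and the bound $\int_{A_k}|u|^2\le C\rho_kb_k$ also give
\[
|\pi_k|+\rho_k|\nabla\pi_k|\le C\rho_k^{-2}b_k\quad\text{on }B_{\rho_k/4}.
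\]
Set $c_0=0$ and $c_k=\pi_k(0)$ for $k\ge1$, and note that $|A_l|^{2/3}\le C\rho_l^2$. Using the triangle inequality if $l\ge k-1$ and the gradient bound if $l\le k-2$, we get
\[
\|\pi_k-c_k\|_{L^{3/2}(A_l)}\le C\min\{2^{2(l-k)},2^{3(l-k)}\}\,b_k .
\]
Since $2<\frac83<3$, the constant $\bar c=\sum_kc_k$ therefore satisfies
\[
\rho_l^{-\frac83}\|\pi-\bar c\|_{L^{3/2}(A_l)}\le C\sum_k2^{-\frac{|l-k|}3}\rho_k^{-\frac83}b_k .
\]
Young's convolution inequality in $\ell^{3/2}$ now yields
\[
\int_{\mathbb R^3}|\pi-\bar c|^{\frac32}w\le C\sum_k\rho_k^{-4}b_k^{3/2}\le C\int_{B_2}|u|^3w .
\]
The remainder $h=P-\pi$ is harmonic in $B_2$, so $|h(y)-h(0)|\le C|y|\,\|h\|_{L^{3/2}(B_2)}$ on $B_1$. As $|y|^{3/2}w\le|y|^{-5/2}$ is integrable on $B_1$,
\[
\int_{B_1}|h-h(0)|^{\frac32}w\le C\int_{B_2}|h|^{\frac32}\le C\int_{B_2}\big(|P|^{\frac32}+|u|^3\big).
\]
Since $w\ge\frac1{16}$ on $B_2$, the lemma holds with $c=\bar c+h(0)$.
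\end{proof}

In the remaining lemmas $(u,P)$ is a suitable weak solution in $Q_4$. For $z=(x,t)\in Q_1\cup\{0\}$ and $0<r\le\frac12$ define
\begin{align}
d_{z,r}(y,s)&=\max\{r,\ |y-x|,\ \sqrt{t-s}\}\qquad(s<t),\notag\\
W_z(r)&=\iint_{Q_3}\big(|u|^2+|P|^{\frac32}\big)+\iint_{Q_3\cap\{s<t\}}|u|^3\,d_{z,r}^{-4}.\label{W}
\end{align}
This quantity is finite. The $r$-derivative of $d_{z,r}^{-4}$ is $-4r^{-5}$ inside $Q_r(z)$ and zero outside. Hence, by Fubini's theorem, $W_z$ is $C^1$ and
\begin{equation}\label{dW}
-W_z'(r)=4r^{-5}\iint_{Q_r(z)}|u|^3 .
\end{equation}

\begin{lemma}\label{lem:ode}
For all such $z$ and $r$,
\begin{equation}\label{energy}
E_z(r):=\esssup_{t-r^2<s<t}\int_{B_r(x)}|u(y,s)|^2\,dy+\iint_{Q_r(z)}|\nabla u|^2\le Cr^3\,W_z(r).
\end{equation}
Moreover, if $2\le p\le\infty$ and $\frac2m+\frac3p=2$, then
\begin{equation}\label{ode}
-W_z'(r)\le C\,r^{-2}\,\|u\|_{L^mL^p(Q_r(z))}\,W_z(r).
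\end{equation}
\end{lemma}

\begin{proof}
Fix a nonnegative $\chi\in C_0^\infty(B_1\times(-1,1))$ equal to $1$ on $Q_{1/2}$. For $s<t$ let
\[
G(y,s)=(r^2+t-s)^{-\frac32}\exp\Big(-\frac{|y-x|^2}{4(r^2+t-s)}\Big),\qquad \phi(y,s)=\chi(y-x,s-t)\,G(y,s).
\]
Write $d=d_{z,r}$. Then $\partial_sG+\Delta G=0$, $G\le Cd^{-3}$ and $|\nabla G|\le Cd^{-4}$. Since $d\ge\frac12$ wherever a derivative of the cut-off is nonzero,
\[
\phi\ge C^{-1}r^{-3}\ \text{ on }Q_r(z),\qquad|\nabla\phi|\le Cd^{-4},\qquad|\partial_s\phi+\Delta\phi|\le C .
\]
For almost every $s\in(t-1,t)$ apply Lemma \ref{lem:P} in $B_2(x)\subset B_3$ with $a=\max\{r,\sqrt{t-s}\}$, so that the weight is $d^{-4}$. As $\int u\cdot\nabla\phi\,dy=0$, we may subtract the resulting constant $c$ from $P$. This gives
\begin{align*}
\Big|\int(|u|^2+2P)\,u\cdot\nabla\phi\,dy\Big|
&\le C\int_{B_1(x)}\big(|u|^3+|P-c|^{\frac32}\big)\,d^{-4}\,dy\\
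&\le C\int_{B_3}\big(|u|^3d^{-4}+|P|^{\frac32}\big)\,dy .
\end{align*}
For $t'<t$ the function $\phi$ is admissible in \eqref{LEI}, because it can be cut off after time $t'$. The right side of \eqref{LEI} is then at most $CW_z(r)$, and \eqref{energy} follows.

Next, H\"older's inequality on $B_r(x)$ gives $\int|u|^3\le\|u\|_{L^p}\|u\|_{L^2}^{2-3/p}\|u\|_{L^6}^{3/p}$, and Sobolev's inequality gives $\|u\|_{L^6}^2\le C(\|\nabla u\|_{L^2}^2+r^{-2}\|u\|_{L^2}^2)$. We integrate in time and use $\frac1m+\frac3{2p}=1$. With all norms taken on $Q_r(z)$,
\begin{equation}\label{cubic}
\iint_{Q_r(z)}|u|^3\le\|u\|_{L^mL^p}\,\|u\|_{L^\infty L^2}^{2-\frac3p}\,\|u\|_{L^2L^6}^{\frac3p}\le C\,\|u\|_{L^mL^p}\,E_z(r).
\end{equation}
Now \eqref{dW}, \eqref{cubic} and \eqref{energy} give \eqref{ode}.
\end{proof}

The case $p=2$ of \eqref{ode} bounds $W_0$ from below at a singular point.

\begin{lemma}\label{lem:low}
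If the origin is singular, then $W_0(r)\ge C^{-1}r^{-2}$ for all $0<r\le\frac12$.
\end{lemma}

\begin{proof}
Each $W_z$ is positive, since $u$ does not vanish identically on $Q_3$. By \eqref{energy},
\[
\|u\|_{L^4L^2(Q_\rho(z))}\le\rho^{\frac12}E_z(\rho)^{\frac12}\le C\rho^2\,W_z(\rho)^{\frac12}.
\]
So \eqref{ode} with $(m,p)=(4,2)$ gives $-W_z'\le CW_z^{3/2}$, that is, $(W_z^{-1/2})'\le C_1$.

Fix $r$ and let $z\in Q_r$. The triangle inequality gives $d_{0,r}\le2d_{z,r}$, whence $W_z(r)\le16W_0(r)$. Therefore, for $0<\rho<r$,
\[
W_z(\rho)^{-\frac12}\ge W_z(r)^{-\frac12}-C_1r\ge\tfrac14W_0(r)^{-\frac12}-C_1r=:\kappa .
\]
If $\kappa>0$, then by \eqref{energy} the mean of $|u|^2$ over $Q_\rho(z)$ is at most $C\kappa^{-2}$ for all $z\in Q_r$ and $\rho<r$. Letting $\rho\to0$ gives $|u|^2\le C\kappa^{-2}$ almost everywhere in $Q_r$, and the origin is regular. Hence $\kappa\le0$, which means $W_0(r)\ge(4C_1r)^{-2}$.
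\end{proof}

\begin{remark}
For $r=\frac12$ the lemma says that $\iint_{Q_3}(|u|^2+|u|^3+|P|^{3/2})\ge C^{-1}$ if the origin is singular. Thus regularity under smallness at one scale comes out as a by-product.
\end{remark}

The last lemma converts the hypotheses of Theorem \ref{thm1} into a bound for the norm in \eqref{ode}. It does not use the equations. We write $\bar u_r=u_{0,r}$.

\begin{lemma}\label{lem:H}
Let $2\le p\le\infty$, $\frac1p+\frac1q=\frac12$ and $\frac2m+\frac3p=2$. Suppose that \eqref{H1} or \eqref{H2} holds with $z_0=0$ and some $\delta>0$, and let $M=\esssup_{-1<t<0}|\bar u_1(t)|<\infty$. Then
\[
\|u\|_{L^mL^p(Q_r)}\le C\,(\delta+Mr)\,r\qquad\text{for }0<r<1 .
\]
\end{lemma}

\begin{proof}
Let $f(t)$ be the supremum over $\eta$ in the hypothesis that is assumed. We claim that
\begin{equation}\label{slice}
\|u(t)\|_{L^p(B_r)}\le C\big(r^{\frac1p}f(t)+r^{\frac3p}M\big)\qquad\text{for a.e. }t\in(-1,0).
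\end{equation}
This is immediate under \eqref{H2}, and also under \eqref{H1} if $p=\infty$ (take $\eta=1$). Otherwise put $r_k=\min\{2^{kp}r,1\}$; the ratio $2^p$ keeps the constants independent of $p$. As long as $r_k<1$,
\[
|\bar u_{r_k}-\bar u_{r_{k+1}}|\le r_k^{-\frac3p}\|u-\bar u_{r_{k+1}}\|_{L^p(B_{r_{k+1}})}\le2r_k^{-\frac2p}f=2\cdot4^{-k}r^{-\frac2p}f .
\]
Summing gives $|\bar u_r|\le3r^{-2/p}f+M$. Together with $\|u-\bar u_r\|_{L^p(B_r)}\le r^{1/p}f$, this proves \eqref{slice}.

We have $m\ge1$ and $\frac1m=\frac2q+\frac1{2p}$, so $m\le\frac q2$. Thus \eqref{weak} gives
\[
\|f\|_{L^m(-r^2,0)}\le3\,r^{\frac2m-\frac2q}\,\delta=3\,r^{1-\frac1p}\,\delta .
\]
The lemma follows on taking the $L^m(-r^2,0)$ norm of \eqref{slice}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
After a translation and the scaling \eqref{scale} with $\lambda=\frac14$, we may assume that $z_0=0$, that $(u,P)$ is suitable in $Q_4$, and that \eqref{H1} or \eqref{H2} still holds. By \eqref{ode} and Lemma \ref{lem:H},
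\[
-rW_0'(r)\le C_2\,(\delta+Mr)\,W_0(r),\qquad 0<r\le\tfrac12 .
\]
Set $\delta=1/(2C_2)$, and choose $r_0\in(0,\frac12]$ with $Mr_0\le\delta$. Then $(rW_0)'\ge0$ on $(0,r_0]$, so
\[
W_0(r)\le r_0W_0(r_0)\,r^{-1}\qquad\text{for }0<r\le r_0 .
\]
Hence $r^2W_0(r)\to0$ as $r\to0$. By Lemma \ref{lem:low}, the origin is regular.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $z_0=0$ and $\delta^*=\delta/14$. If \eqref{C2} fails, put $g=u$. If \eqref{C1} fails, put $g=u-\bar u_r$ and $(p,\nu,\mu)=(3,2,\infty)$. In either case there is $\lambda\in(0,r]$ such that
\[
r^{\frac2\nu-\frac3p}\|g(t)\|_{L^{p,\infty}(B_r)}\le2\delta^*|t|^{-\frac1\mu}\qquad\text{for a.e. }t\in(-\lambda^2,0).
\]
We apply \eqref{weak} on $B_\eta$, noting that $3|B_1|^{1/\nu}\le7$ and $\frac2\nu-\frac3p\ge0$. For these $t$ and all $\eta\le\lambda$,
\[
\eta^{-\frac1\nu}\|g(t)\|_{L^\nu(B_\eta)}\le7\,\eta^{\frac2\nu-\frac3p}\|g(t)\|_{L^{p,\infty}(B_r)}\le\delta\,|t|^{-\frac1\mu}.
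\]
The function $|t|^{-1/\mu}$ has norm $1$ in $L^{\mu,\infty}(-\lambda^2,0)$. If $g=u$, we have therefore obtained \eqref{H2} at scale $\lambda$, with $(\nu,\mu)$ in place of $(p,q)$. If $g=u-\bar u_r$, we obtain \eqref{H1} at scale $\lambda$ with exponents $(2,\infty)$, because $\|u-\bar u_\eta\|_{L^2(B_\eta)}\le\|g\|_{L^2(B_\eta)}$. In both cases Theorem \ref{thm1} and Remark \ref{rem:scale} show that the origin is regular, contrary to the assumption.
\end{proof}

\end{document}
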